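\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\pL}{p_{\mathrm L}}
\newcommand{\Lip}{\text{\sc lip}}
\newcommand{\fr}{\rightarrowtail}
\newcommand{\oo}{\infty}
\newcommand{\om}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\eS}{{\mathsf S}}
\newcommand{\eV}{{\mathsf V}}
\newcommand{\eA}{{\mathsf A}}
\newcommand{\lev}{\operatorname{lev}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

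\begin{document}
\title{Critical Lipschitz percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that site percolation on $\Z^d$ contains no open Lipschitz surface at
the critical probability $\pL$, for every $d\ge2$. At $\pL$, the lowest open
Lipschitz surface over a box of radius $n$ has height at least $n^\zeta$ above
the centre with probability bounded away from $0$, where $\zeta=\zeta(d)>0$.
Thus critical surfaces are rough in all dimensions. As $p\downarrow\pL$, the
height of the lowest surface and its vertical correlation length diverge at
least as fast as a power of $1/(p-\pL)$. The main step is to insert
polynomially many layers of sites at the pivotal sites of a dual path, while
keeping the density of the resulting law bounded in $L^2$.
\end{abstract}

\maketitle

\section{Lipschitz surfaces and their critical point}\label{sec:intro}

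Let $d\ge2$. Declare the sites of $\Z^d$ independently to be \emph{open} with
probability $p$ and \emph{closed} with probability $q=1-p$, and write $\P_p$
for the resulting measure. A site $(x,h)$ has \emph{column} $x\in\Z^{d-1}$ and
\emph{height} $h\in\Z$. An integer-valued function $f$ on $\Z^{d-1}$, or on a
box therein, is \emph{Lipschitz} if its values at neighbouring points differ
by at most $1$. It is \emph{open} if all the sites $(x,f(x))$ are open. Let
$F$ be the pointwise minimum of the open Lipschitz functions from $\Z^{d-1}$
to $\{1,2,\dots\}$, with $F\equiv\oo$ if there are none, and let $\Lip$ be the
event that $F$ is finite. By ergodicity, $\P_p(\Lip)\in\{0,1\}$.

Dirr, Dondl, Grimmett, Holroyd, and Scheutzow \cite{DDGHS} showed that there
is a critical value $\pL\in(0,1)$, with $\P_p(\Lip)=0$ for $p<\pL$ and
$\P_p(\Lip)=1$ for $p>\pL$. Such surfaces have since been used to pin
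interfaces in random media \cite{DDS} and to embed one lattice in another
\cite{GHemb}, and they have been constructed above tilted planes \cite{DSW}
and in dependent environments \cite{GS}. Grimmett and Holroyd \cite{GH} proved
that $F(0)$ has an exponential tail for all $p>\pL$.

These works leave open the nature of the transition: does a surface exist when
$p=\pL$? For $d=2$ a surface is a path of an oriented percolation model (see
\cite{GH}), and the answer is negative by \cite{BG,GHie}. When $d\ge3$ there
is no such reduction, and we know of no published proof even that $\E_pF(0)$
is unbounded as $p\downarrow\pL$. The mean-field approximation suggests that a
surface might survive in high dimensions, since a branching random walk such
as that of \cite{DDGHS} stays bounded above at its critical point.

\section{Main results}\label{sec:main}

The transition is continuous in all dimensions.

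\begin{thm}\label{thm:crit}
For $d\ge2$ we have $\P_{\pL}(\Lip)=0$.
\end{thm}

This is the counterpart for Lipschitz surfaces of the statement
$\theta(p_{\mathrm c})=0$ for ordinary percolation, which was recently proved
by way of the gluing inequality conjectured in \cite{KN}; see \cite{Gou}. That
inequality plays no part here. We work with the directed paths that are dual
to surfaces, and for these paths Theorem \ref{thm:crit} asserts that they
\emph{do} climb to infinity at the critical point.

Theorem \ref{thm:crit} follows from a bound in finite volume. Let
$B_n=[-n,n]^{d-1}\cap\Z^{d-1}$, and let $F_n$ be the lowest open Lipschitz
function from $B_n$ to $\{1,2,\dots\}$.

\begin{thm}\label{thm:rough}
Let $d\ge2$. There exist $\zeta,c>0$ such that, for all large $n$,
$$
\P_{\pL}\bigl(F_n(0)>n^\zeta\bigr)\ge c.
$$
\end{thm}

In physics, blocking surfaces of this kind are called directed surfaces
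\cite{BGM}, and the growth exponent of their height is called the roughness
exponent. It has been argued that this exponent vanishes above a finite
critical dimension \cite{GO}, and also that there may be no such dimension
\cite{HABHS}. Theorem \ref{thm:rough} shows that the exponent of $F_n(0)$ is
positive in every dimension.

Our third result concerns the approach to $\pL$. Let
$$
\alpha(p):=\limsup_{k\to\oo}\,-\frac1k\log\P_p(F(0)>k)
$$
be the inverse of the vertical correlation length. By \cite{GH}, $\alpha(p)>0$
for $p>\pL$.

\begin{thm}\label{thm:near}
Let $d\ge2$. There exist $\gamma,c>0$ such that, for $p>\pL$ sufficiently
close to $\pL$,
$$
\P_p\bigl(F(0)>(p-\pL)^{-\gamma}\bigr)\ge c
\qquad\text{and}\qquad \alpha(p)\le(p-\pL)^{\gamma}.
$$
\end{thm}

The exponents supplied by the proofs are very small, and we make no attempt to
estimate them.

In Section \ref{sec:climb} the three theorems are deduced from a single
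estimate for dual paths, which is proved in Section \ref{sec:slabs} by
studying the height that a path must give up in order to cross a box. If this
height grows polynomially in the size of the box, a block argument shows that
critical paths can also gain a comparable height. The main difficulty is the
possibility that it grows more slowly. This is dealt with by a polynomial
lower bound on fluctuations, Proposition \ref{prop:fluct}, whose proof takes
up the rest of the paper. Sections \ref{sec:lifts} and \ref{sec:scales}
contain a general theorem about weighted trees, and Section \ref{sec:gates}
applies it to the pivotal sites of dual paths.

\section{A climbing estimate}\label{sec:climb}

We use the dual paths of \cite{DDGHS,GH}. Let $e_1,\dots,e_d$ be the
coordinate vectors. A path is \emph{admissible} if each of its steps, from $u$
to $u'$ say, is of one of two kinds:
\begin{enumerate}[(a)]
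\item $u'-u$ equals $-e_d$, or $-e_d\pm e_j$ for some $j<d$;
\item $u'-u=e_d$ and $u'$ is closed.
\end{enumerate}
In case (b) we say that the path \emph{climbs into} $u'$. We write $u\fr u'$
if there is an admissible path from $u$ to $u'$, and likewise for sets of
sites, adding `in $S$' if the path is to stay in $S$. Erasing loops preserves
admissibility. All such events are decreasing, and hence positively correlated
by the Harris inequality \cite[Sect.~2.2]{G99}. Let
$\HH_k=\Z^{d-1}\times\{k\}$.

A site $(x,h)$ is \emph{below}, \emph{on}, or \emph{above} a function $f$
according as $h<f(x)$, $h=f(x)$, or $h>f(x)$. If $f$ is Lipschitz, then
\begin{equation}\label{eq:cross}
\parbox{0.8\textwidth}{an admissible path can leave the set of sites below $f$
only by climbing into a site on $f$.}
\end{equation}
Conversely, the set of sites that can be reached from a given non-empty set is
either everything, or the set of sites below an open Lipschitz function. Hence
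$F_n(0)>k$ if and only if $\HH_0\fr(0,k)$ in $B_n\times\Z$. Reflect a path by
$h\mapsto k-h$ and reverse its direction. The result is admissible for the
configuration reflected by $h\mapsto k+1-h$ if and only if the original path
was admissible. Therefore, as in \cite{GH},
\begin{equation}\label{eq:dual}
\P_p(F_n(0)>k)=\P_p(0\fr\HH_k\text{ in }B_n\times\Z),\qquad k\ge0.
\end{equation}
This holds also for $n=\oo$, with $F_\oo=F$.

\begin{prop}\label{prop:climb}
Let $d\ge2$. There exist $\zeta,c>0$ such that, for all large $n$,
$$
\P_{\pL}\bigl(0\fr\HH_{\lceil n^\zeta\rceil}\text{ in }[-n,n]^d\bigr)\ge c.
$$
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:crit}--\ref{thm:near}]
Theorem \ref{thm:rough} follows from Proposition \ref{prop:climb} and
\eqref{eq:dual}. Since $F(0)\ge F_n(0)$, it implies that
$\P_{\pL}(F(0)=\oo)\ge c$, and Theorem \ref{thm:crit} holds by the zero--one
law.

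Let $p>\pL$, $n=\lfloor(p-\pL)^{-1/(d+1)}\rfloor$, and
$k=\lceil n^\zeta\rceil$. The measures $\P_p$ and $\P_{\pL}$ may be coupled so
as to agree on $[-n,n]^d$ except with probability at most $(2n+1)^d(p-\pL)$,
which tends to $0$ as $p\downarrow\pL$. For $p$ near $\pL$, the event of
Proposition \ref{prop:climb} thus has $\P_p$-probability at least $c/2$, and
$\P_p(F(0)>k)\ge c/2$. Moreover, some $u\in\HH_k$ satisfies
$\P_p(0\fr u)\ge n^{-d}$. By the Harris inequality,
$\P_p(0\fr\HH_{jk})\ge n^{-dj}$ for $j\ge1$, whence
$\alpha(p)\le(d\log n)/k$. Theorem \ref{thm:near} follows, with any
$\gamma<\zeta/(d+1)$.
\end{proof}

Here is the fluctuation bound on which Proposition \ref{prop:climb} rests. For
$L\ge1$, let $H$ be the lowest open Lipschitz function $B_{4L}\to\Z$ with
$H(0)\ge1$. It may take negative values, and it is a.s.\ finite because some
level $B_{4L}\times\{h\}$ with $h\ge1$ is entirely open. The sites below $H$
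are exactly those that can be reached from $0$ in $B_{4L}\times\Z$. Write
$x_*=(L,0,\dots,0)\in\Z^{d-1}$.

\begin{prop}\label{prop:fluct}
Let $d\ge2$ and $p\in(0,1)$. There exist $\chi\in(0,\frac14)$ and $c>0$ such
that the following holds for all large $L$. If $k$ is an integer with
$|k|\le L/2$ and $\psi:=\P_p(H(x_*)=k)\ge L^{-1/2}$, then
$$
\P_p\bigl(H(x_*)\ge k+L^\chi\bigr)\ge c\psi.
$$
\end{prop}

\section{Slabs, links, and the proof of Proposition \ref{prop:climb}}
\label{sec:slabs}

In this section $\P=\P_{\pL}$, and distances are measured in the
$\ell^\oo$-norm. For $n,k\ge1$, define the following events.
\begin{itemize}
\item $\eS(n,k)$: some admissible path in $B_{2n}\times[0,k]$ starts in a
column of $B_n$ and reaches a column at distance $n$ from its initial one.
\item $\eV(n,k)$: $\HH_0\fr\HH_k$ in $B_{2n}\times[0,k]$.
\item $\eA(n,k)$: $(x,k)\fr(y,0)$ in $B_{4n}\times[0,k]$ for all
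$x,y\in B_n$.
\end{itemize}
Each depends on finitely many sites, all with heights in $(0,k]$. Let
$$
D(n):=\min\bigl\{k\ge1:\P(\eA(n,k))\ge\tfrac12\bigr\}.
$$
Downward steps alone give $D(n)\le2dn$. A slab of height $jD(n)$ consists of
$j$ independent slabs of height $D(n)$, and a path may descend vertically
through any of them, so that
\begin{equation}\label{eq:boost}
\P\bigl(\eA(n,jD(n))\bigr)\ge1-2^{-j},\qquad j\ge1.
\end{equation}

We need three lemmas. The first is a finite-size criterion. The second is in
the spirit of Chayes' work \cite{Chayes} on critical first-passage
percolation, with loss of height in the role of passage time.

\begin{lemma}\label{lem:crit}
There exists $\eps_0=\eps_0(d)>0$ such that, for all $n,k\ge1$, either
$\P(\eS(n,2k))\ge\eps_0$ or $\P(\eV(n,k))\ge\eps_0$.
\end{lemma}

\begin{lemma}\label{lem:glue}
Let $2\le t\le n$ be powers of $2$. If $\P(\eS(n,k))\ge\eps_0$, then
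$$
D(n)\le C(\log t)\,D(n/t)+C_tk,
$$
where $C$ depends only on $d$, and $C_t\ge1$ only on $d$ and $t$.
\end{lemma}

Let $\rho>0$. Call a power $n$ of $2$ \emph{$\rho$-steep} if
$D(n/t)\le t^{-\rho}D(n)$ for all powers $t\le n$ of $2$.

\begin{lemma}\label{lem:steep}
There exist $c,D_0>0$, depending only on $d$ and $\rho$, such that every
$\rho$-steep $n$ with $D(n)\ge D_0$ satisfies
$$
\P\bigl(0\fr\HH_{\lceil cD(n)\rceil}\text{ in }[-2dn,2dn]^d\bigr)\ge c.
$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:climb}]
Take $\chi$ from Proposition \ref{prop:fluct} with $p=\pL$, and let $L$ be a
large power of $2$. We show that, with probability bounded away from $0$, an
admissible path from $0$ in $[-2dL^3,2dL^3]^d$ reaches a height of order at
least $L^{\chi/4}$. The proposition then holds with $\zeta=\chi/13$.

Suppose first that $\max\{D(L),D(L^3)\}\ge L^{\chi/2}$. Put $\rho=\chi/12$,
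and let $n$ maximize $D(n)/n^\rho$ among the powers of $2$ not exceeding
$L^3$. Then $n$ is $\rho$-steep, and
$D(n)\ge L^{\chi/2-3\rho}=L^{\chi/4}$. Lemma \ref{lem:steep} gives the claim.

Suppose instead that $D(L),D(L^3)<L^{\chi/2}$. By the definition of $D(L)$, we
have $\P(H(x_*)>-L^{\chi/2})\ge\frac12$. Therefore either
$\P(H(x_*)>L^{1/4})\ge\frac14$, or some $k\in(-L^{\chi/2},L^{1/4}]$ satisfies
the hypothesis of Proposition \ref{prop:fluct}. In both cases
$\P(H(x_*)>L^\chi/2)\ge1/L$, whence
$$
\P(\eV(2L,k'))\ge1/L,\qquad\text{where } k'=\lfloor L^\chi/2\rfloor.
$$
The box $B_{L^3}$ contains at least $L^2/10$ disjoint translates of $B_{4L}$.
Hence, with probability at least $\frac12$, we have $\HH_0\fr\HH_{k'}$ in
$B_{L^3}\times[0,k']$. Intersect this event with $\eA(L^3,D(L^3))$, and
translate both downwards by $D(L^3)$. By the Harris inequality, with
probability at least $\frac14$ the origin is joined to height
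$k'-D(L^3)\ge L^\chi/3$ within the required box.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:crit}]
Partition $\Z^d$ into the cells
$$
\bigl(nu+[0,n)^{d-1}\bigr)\times[ik,(i+1)k),\qquad (u,i)\in\Z^{d-1}\times\Z.
$$
Call the cell $(u,i)$ \emph{bad} if the translate of $\eS(n,2k)$ by $(nu,ik)$
occurs, or the translate of $\eV(n,k)$ by $(nu,(i+1)k)$ occurs. Cells whose
indices are pairwise at distance $5$ or more are bad independently.

Cut an admissible path from $0$ into consecutive pieces as follows. A piece
starting in the cell $(u,i)$ is stopped when it first reaches height $ik-1$,
or height $(i+2)k$, or a column at distance $n$ from its initial one. The last
piece is discarded if incomplete. Unless the cell is bad, the piece must stop
at height $ik-1$. The endpoints of the pieces thus give a sequence of cells in
which consecutive indices are within distance $2$, and in which $i$ falls by
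$1$ on leaving any cell that is not bad. These properties survive the erasure
of loops. If the path ends at a great height, we obtain a self-avoiding
sequence with a large number $j$ of steps and a positive total rise. At least
$j/3$ of its first $j$ cells are then bad.

If, for some $p$, cells are bad with probability at most $2\eps_0$, then such
a sequence with $j$ steps exists with probability at most
$5^{dj}2^j(2\eps_0)^{j/(3\cdot9^d)}$. Choose $\eps_0$ so that this is at most
$2^{-j}$. Then $\P_p(0\fr\HH_h)\to0$ as $h\to\oo$, and $\P_p(\Lip)=1$ by
\eqref{eq:dual}. Were the lemma false for some $n$ and $k$, this would apply
by continuity to some $p<\pL$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:glue}]
Let $b=n/t$. For $u,z\in b\Z^{d-1}$, a \emph{link} from $u$ to $u+z$ is an
admissible path that uses only columns of $u+B_{2n}$, starts in a column of
$u+B_b$, and ends in a column of $u+z+B_b$. Call $z$ \emph{usable} if a slab
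of height $k$ contains such a link with probability at least
$\eps_1:=\eps_0(2t+1)^{-2d}$. This property does not depend on $u$, and it is
invariant under permutations and sign changes of the coordinates of $z$.

Let $1\le i\le t$. Stop the path in $\eS(n,k)$ when its horizontal
displacement first has norm $ib$, and round the coordinates of its first and
last columns down to multiples of $b$. This exhibits a link from some $u$ to
some $u+z$ with $\|z\|_\oo=ib$. There are at most $(2t+1)^{2d}$ possibilities
for $(u,z)$, so some $z$ of norm $ib$ is usable. By symmetry, each vector
$\pm2ib\,e_j$ with $j<d$ is a sum of two usable vectors of norm $ib$.
Correcting one coordinate at a time, we may therefore pass between any two
points of $2b\Z^{d-1}\cap B_n$ by at most $2d-2$ usable displacements, while
staying in $\Lambda:=b\Z^{d-1}\cap B_{2n}$. Note that every point of $B_n$ is
within distance $b$ of $2b\Z^{d-1}\cap B_n$, and that
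$|\Lambda|\le(4t+1)^d$.

Stack $2d-1$ slabs of height $jD(b)$, separated by $2d-2$ slabs of height
$j'k$. In each slab of the first kind, we ask that the translate of
$\eA(b,jD(b))$ centred at $u$ occur for every $u\in\Lambda$. By
\eqref{eq:boost}, these requirements fail with total probability at most
$2d|\Lambda|2^{-j}$, which is at most $\frac14$ for some $j$ of order $\log t$.
In each slab of the second kind, we ask for a link from $u$ to $u'$ whenever
$u,u'\in\Lambda$ and $u'-u$ is usable. These requirements fail with total
probability at most $2d|\Lambda|^2(1-\eps_1)^{j'}$, which is at most $\frac14$
for some $j'=j'(d,t)$.

Suppose all the requirements are met. Each link extends by vertical steps to a
crossing of its slab from top to bottom, and the slabs of the first kind join
consecutive links. Hence every column of $B_n$ at the top of the stack is
joined to every column of $B_n$ at the bottom, using only columns of $B_{4n}$.
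Thus $D(n)\le2djD(b)+2dj'k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:steep}]
Choose powers $t,t'\ge2$ of $2$ with $Ct^{-\rho}\log t\le\frac12$ and
$(t')^{-\rho}\le1/(32C_t)$. Let $k=\lfloor D(n)/(8C_t)\rfloor$. If $D_0$ is
large, then $k\ge D(n)/(16C_t)$ and $n\ge D(n)/(2d)\ge\max\{t,t'\}$. If
$\P(\eS(n,2k))\ge\eps_0$, Lemma \ref{lem:glue} would give
$D(n)\le\frac12D(n)+\frac14D(n)$. Hence $\P(\eV(n,k))\ge\eps_0$, by Lemma
\ref{lem:crit}.

Let $b=n/t'$, so that $D(b)\le k/2$. Cover $B_{2n}$ by at most $(4t'+1)^d$
translates of $B_b$ with centres in $B_{2n}$, and use translation invariance.
With probability at least $\eps_0(4t'+1)^{-d}$, we have
$B_b\times\{0\}\fr\HH_k$ in $B_{4n}\times[0,k]$. Intersect this event with
$\eA(b,D(b))$, and translate both downwards by $D(b)$. By the Harris
inequality, the origin is joined to height $k-D(b)\ge D(n)/(32C_t)$ in the
required box with probability at least $\frac12\eps_0(4t'+1)^{-d}$.
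\end{proof}

\section{Lifts on a weighted tree}\label{sec:lifts}

A familiar way to bound fluctuations from below is to find a perturbation that
moves the quantity of interest a long way without greatly changing the
underlying law; see \cite{Chat,Elb}. For passage times, the perturbations of
those papers are fixed in advance and are effective in two dimensions. Ours
will follow the path. It is built from unit perturbations by two operations:
\emph{composing}, which doubles the displacement but increases the density of
the perturbed law, and \emph{spreading}, which reduces the density again by
randomizing the place where the perturbation acts.

We set this up abstractly. In the application, a vertex of the tree below will
be an exploration stopped at a pivotal site, $\mu$ will be its probability,
$v$ the number of sites examined, and $1/w$ the conditional probability that
the exploration goes on to reach its target.

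A \emph{weighted tree} is a countable rooted tree $\sP$, with set of leaves
$\sT$, together with functions $\mu:\sP\to(0,\oo)$, $h:\sP\to\Z$, and
$v:\sP\to\{0,1,\dots\}$, subject to the following conditions. Write $|\s|$ for
the depth of $\s$, and $\sP_\s$ for the subtree formed by $\s$ and its
descendants. We require that $\mu(\sP)<\oo$, that $v$ increase strictly from
parent to child, and that
$$
0<\bar\mu(\s):=\mu(\sT\cap\sP_\s)\le\mu(\s),\qquad\s\in\sP.
$$
Put $w(\s)=\mu(\s)/\bar\mu(\s)\ge1$. Vertices that are not leaves are
\emph{inner}. A function on a subtree is \emph{non-increasing} if its value at
a child never exceeds that at the parent.

Under the probability measure $Q$, let $\tau$ be a leaf chosen with
probability proportional to $\mu$. Its \emph{spine} is the sequence
$(\pi_t:t\ge0)$, where $\pi_t$ is the ancestor of $\tau$ at depth $t$ for
$t<|\tau|$, and $\pi_t=\tau$ otherwise. Let $\sF_t$ be the $\s$-field
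generated by $\pi_t$; these increase with $t$. Write $Q_\xi$ for $Q$
conditioned on $\tau\in\sP_\xi$, and $E$, $E_\xi$ for the corresponding
expectations. Under $Q_\xi$, the spine visits $\s\in\sP_\xi$ with probability
$\bar\mu(\s)/\bar\mu(\xi)$. Hence, for $g\ge0$,
\begin{equation}\label{eq:count}
E_\xi\sum_{t=|\xi|}^{|\tau|}w(\pi_t)g(\pi_t)
=\frac1{\bar\mu(\xi)}\sum_{\s\in\sP_\xi}\mu(\s)g(\s).
\end{equation}

For a non-negative matrix $U$ indexed by $\sP_\xi$, and $\lam\ge0$, write
$$
U^\lam g(\s')=\sum_{\s}U(\s',\s)\,e^{-\lam(h(\s')-h(\s))}g(\s),
\qquad Ug=U^0g.
$$
We call $U$ a \emph{lift} at $\xi$ with \emph{deadline} $n\ge|\xi|$ if:
\begin{enumerate}[(L1)]
\item whenever $U(\s',\s)>0$, we have $h(\s')\ge h(\s)$ and $v(\s')\ge v(\s)$,
and $\s'$ is a leaf if and only if $\s$ is;
\item $\sum_{\s'}\mu(\s')U(\s',\s)\le\mu(\s)$ for all $\s\in\sP_\xi$, with
equality when $\s$ is a leaf;
\item if $g\ge0$ is non-increasing on $\sP_\xi$ and $\lam\ge0$, then
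$U^\lam g$ is non-increasing on $\sP_\s$ for every $\s\in\sP_\xi$ of depth
$n$.
\end{enumerate}
Thus a lift moves each leaf to a random leaf that is no lower, and $U\one$ is
the density of the new law with respect to $Q_\xi$. Property (L3) says that,
after the deadline, further exploration can only rule out ways in which a
vertex might have arisen. The lift has \emph{type} $(\lam,a,b)$ if
$$
E_\xi\bigl[U^\lam\one(\pi_n)\bigr]\le a,\qquad
E_\xi\bigl[U\one(\pi_n)^2\bigr]\le b^2.
$$
We always take $a\le1\le b$. When $a$ is small, such a lift typically gains
height at least $1/\lam$. By (L3), a lift keeps its type if its deadline is
postponed.

\begin{thm}\label{thm:tree}
Let $A,b_0\ge1$. There exist $\chi\in(0,1)$, $c>0$, and $N_0$, depending only
on $A$ and $b_0$, with the following property. Let $N\ge N_0$ be an integer,
and suppose a weighted tree is such that:
\begin{enumerate}[\rm(a)]
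\item every inner vertex $\xi$ other than the root has a lift $U$ with
deadline $|\xi|+2$ such that $U^\lam\one\le b_0e^{-\lam}$ for all $\lam\ge0$;
\item $\mu(\sP)\le N^A\mu(\sT)$;
\item every leaf has $h\ge0$, and every leaf with $h\le N$ has $v\le N^A$;
\item $\eta:=Q(|\tau|>N^2)\ge N^{-A}$.
\end{enumerate}
Then $Q(h(\tau)\ge N^\chi)\ge c\eta$.
\end{thm}

The proof is in Section \ref{sec:scales}. In the rest of this section we
describe the two operations.

Fix a type $\kappa=(\lam,a,b)$ and an interval $I=[s,n)$ of integers. A vertex
$\s$ is \emph{$(\kappa,I)$-ready} if $|\s|\in I$ and $\s$ has a lift of type
$\kappa$ with deadline $n$. For each ready $\s$ having no ready proper
ancestor, choose such a lift. Let $U_I$ be the block-diagonal matrix on $\sP$
that equals the chosen lift on each of these subtrees $\sP_\s$, and is the
identity elsewhere. For every $\xi$ with $|\xi|\le s$, the matrix $U_I$
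restricts to a lift at $\xi$ with deadline $n$. Let $\sM_I$ be the event that
the spine contains no $(\kappa,I)$-ready vertex. Conditioning on the first
ready vertex of the spine, we find that
\begin{equation}\label{eq:block}
\begin{aligned}
E\bigl[U_I^\lam\one(\pi_n)\mid\sF_s\bigr]&\le a+Q(\sM_I\mid\sF_s),\\
E\bigl[U_I\one(\pi_n)^2\mid\sF_s\bigr]&\le b^2.
\end{aligned}
\end{equation}
Also, if $g\ge0$ is non-increasing on each subtree rooted at depth $s$, then
\begin{equation}\label{eq:local}
U_I^{\lam'} g(\pi_t)\le g(\pi_s)\,U_I^{\lam'}\one(\pi_t),
\qquad t\ge s,\ \lam'\ge0.
\end{equation}

In the next two lemmas, $M=256$ and $m>2M$, the sets $I_j=[s_j,s_{j+1})$ for
$1\le j\le m$ are consecutive intervals, and $\xi$ is a vertex of depth $s_1$.
We abbreviate $U_{I_j}$ to $U_j$, and assume that
\begin{equation}\label{eq:ready}
Q_\xi(\sM_{I_1}\cup\dots\cup\sM_{I_m})\le\delta,
\qquad\text{where }\delta\le\bigl(a^2/(2b)\bigr)^2.
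\end{equation}

\begin{lemma}[Composing]\label{lem:comp}
Under \eqref{eq:ready}, $\xi$ has a lift of type $(\lam,2a^2,b^2)$ with
deadline $s_{m+1}$.
\end{lemma}

Write $w(I)=\sum_{t\in I}w(\pi_t)$. Given positive numbers $\theta$, $\Delta$,
and $K$, let $\sG\in\sF_{s_m}$ be the event that $|\tau|\ge s_m$ and
\begin{equation}\label{eq:good}
\min_{1\le j\le2M}w(I_j)\ge\theta,\quad
\sum_{j=1}^{m-1}w(I_j)\le K\theta,\quad
v(\pi_{s_{2M+1}})\le\Delta<v(\pi_{s_m}).
\end{equation}

\begin{lemma}[Spreading]\label{lem:spread}
Assume \eqref{eq:ready}. If $Q_\xi(\sG^c)\le\frac1{64}$ and $b\ge4K$, then
$\xi$ has a lift of type $(\lam,2a,b/2)$ with deadline $s_{m+1}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
Let $U=U_2U_1$, so that $U^{\lam'}=U_2^{\lam'}U_1^{\lam'}$ for all $\lam'$.
Properties (L1) and (L2) pass to products. If $g\ge0$ is non-increasing, then
$U_1^{\lam'}g$ is non-increasing on each subtree rooted at depth $s_2$, and
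$U_2$ restricts to a lift on that subtree. This gives (L3) with deadline
$s_3$. By \eqref{eq:local},
$$
U^{\lam'}\one(\pi_{s_3})\le
U_1^{\lam'}\one(\pi_{s_2})\cdot U_2^{\lam'}\one(\pi_{s_3}).
$$
With $\lam'=0$, the second moment of the right side is at most $b^4$, by
\eqref{eq:block}. With $\lam'=\lam$, the first factor has mean at most
$a+\delta$ and $L^2$-norm at most $b$. By \eqref{eq:block} and the
Cauchy--Schwarz inequality, the product has mean at most
$a(a+\delta)+b\sqrt\delta\le2a^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:spread}]
Let $\Gamma$ be the set of vertices of $\sP_\xi$ that lie on some spine for
which $\sG$ occurs. Its indicator $\one_\Gamma$ is non-increasing, and is
constant on each subtree rooted at depth $s_m$. Define
$$
Ug=\frac1M\sum_{j=1}^MU_{2j-1}(g\one_\Gamma)+U_m(g\one_{\Gamma^c}).
$$
That is, we lift in a randomly chosen odd-numbered interval if $\sG$ occurs,
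and in the last interval otherwise. Properties (L1) and (L2) are inherited
from the $U_j$. So is (L3), with deadline $s_{m+1}$, by the two properties of
$\one_\Gamma$ just noted. By \eqref{eq:block} and \eqref{eq:local},
$$
E_\xi\bigl[U^\lam\one(\pi_{s_{m+1}})\bigr]
\le(a+\delta)+(\tfrac1{64}a+\delta)\le2a.
$$

We turn to the second moment. Let $g_j=U_{2j-1}\one_\Gamma$ and
$X_j=g_j(\pi_{s_{2j+1}})$. By (L3) and \eqref{eq:local},
\begin{equation}\label{eq:split}
U\one(\pi_{s_{m+1}})\le\frac1M\sum_{j=1}^MX_j
+\one_{\sG^c}\,U_m\one(\pi_{s_{m+1}}).
\end{equation}
Norms below are those of $L^2(Q_\xi)$. By \eqref{eq:block}, the last term has
norm at most $b/8$, and each $X_j$ has norm at most $b$. We split $X_j$
according to the event
$$
\sE_j=\bigl\{|\tau|\ge s_{2j+1},\ w(I_{2j})\ge\theta,\
v(\pi_{s_{2j+1}})\le\Delta\bigr\}\in\sF_{s_{2j+1}}.
$$

By \eqref{eq:local}, $X_j$ vanishes unless $\pi_{s_{2j-1}}\in\Gamma$, in which
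case $\sE_1,\dots,\sE_{j-1}$ all occur. Hence at most one of the variables
$X_j\one_{\sE_j^c}$ is non-zero, and
\begin{equation}\label{eq:part1}
\Bigl\|\frac1M\sum_jX_j\one_{\sE_j^c}\Bigr\|\le\frac b{\sqrt M}.
\end{equation}

The key point is that the remaining parts have conditional means bounded
independently of $b$:
\begin{equation}\label{eq:key}
E_\xi\bigl[X_j\one_{\sE_j}\mid\sF_{s_{2j-1}}\bigr]\le K.
\end{equation}
To prove this, condition on $\pi_{s_{2j-1}}=\s$. We may assume that
$|\s|=s_{2j-1}$, since otherwise $\sE_j$ fails. The lift $U_{2j-1}$ has
deadline $s_{2j}$, so $g_j(\pi_t)\ge X_j$ for $t\in I_{2j}$. Therefore,
\begin{align*}
\theta\,E_\s[X_j\one_{\sE_j}]
&\le E_\s\sum_{t=|\s|}^{|\tau|}w(\pi_t)g_j(\pi_t)\one\{v(\pi_t)\le\Delta\}\\
&=\frac1{\bar\mu(\s)}\sum_{\s'\in\sP_\s:\,v(\s')\le\Delta}\mu(\s')g_j(\s')\\
&\le\frac1{\bar\mu(\s)}\,\mu\bigl(\sP_\s\cap\Gamma\cap\{v\le\Delta\}\bigr)\\
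&=E_\s\sum_{t=|\s|}^{|\tau|}w(\pi_t)\one\{\pi_t\in\Gamma,\ v(\pi_t)\le\Delta\}.
\end{align*}
The two equalities are instances of \eqref{eq:count}, and the second
inequality holds by (L1) and (L2). The deepest vertex counted in the final sum
lies on some spine satisfying \eqref{eq:good}, and its depth is less than
$s_m$ because it has $v\le\Delta$. The other vertices counted are its
ancestors, so they lie on that spine too. The sum is thus at most $K\theta$,
and \eqref{eq:key} follows.

After subtraction of their conditional means, the variables $X_j\one_{\sE_j}$
are martingale differences of norm at most $b$. By \eqref{eq:key},
\begin{equation}\label{eq:part2}
\Bigl\|\frac1M\sum_jX_j\one_{\sE_j}\Bigr\|\le K+\frac b{\sqrt M}.
\end{equation}
By \eqref{eq:part1} and \eqref{eq:part2}, the right side of \eqref{eq:split}
has norm at most $K+b/8+b/8\le b/2$.
\end{proof}

\section{Averaging over scales}\label{sec:scales}

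To prove Theorem \ref{thm:tree}, we find intervals on which the hypotheses of
Lemmas \ref{lem:comp} and \ref{lem:spread} hold. The method is the usual
increment argument: a bounded monotone quantity changes little across most
scales.

Let $J=\lfloor\frac12\log_2N\rfloor$. Choose $s$ uniformly from $N$
consecutive integers and, independently, $\ell$ uniformly from
$\{2,4,\dots,2^J\}$. For $j\ge0$ put
\begin{equation}\label{eq:blocks}
s_j=s+j\ell,\qquad I_j=[s_j,s_{j+1}).
\end{equation}

\begin{lemma}\label{lem:avg}
Let $\phi$ be a function of integer intervals of length at most $N$, with
values in $[0,\Phi]$, that is non-decreasing under inclusion. If
$0\le j<2^r\le\sqrt N$, then the non-negative random variable
$\phi(I_0\cup\dots\cup I_{2^r-1})-\phi(I_j)$ has mean at most
$$
\frac{r\Phi}J+\frac{2^r\Phi}{\sqrt N}.
$$
\end{lemma}

\begin{proof}
Let $\phi_i$ be the mean of $\phi([s,s+2^i))$. When $j=0$, the mean in
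question is $J^{-1}\sum_{i=1}^J(\phi_{i+r}-\phi_i)\le r\Phi/J$. Given $\ell$,
the laws of $s$ and $s+j\ell$ are within total variation distance
$j/\sqrt N$, and the general case follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
We choose constants $K_0$, $m$, $K$, $\beta$, $\delta$, $\eps$, $\chi$ in that
order, depending only on $A$ and $b_0$, and then take $N$ large. We shall have
$\eps\le10^{-4}$. We may assume that $Q(h(\tau)\ge N^\chi)\le\eps\eta/2$, since
otherwise there is nothing to prove.

\smallskip\noindent\emph{Step 1: a long stretch of spine.}
There exists $t_0\in\{N,2N,\dots,N^2-N\}$ such that
$Q(|\tau|>t_0+N)\ge\eta^{1/(N-1)}Q(|\tau|>t_0)$. Let $\bar Q$ be $Q$
conditioned on $\{|\tau|>t_0\}$, an event of $\sF_{t_0}$ with probability at
least $\eta$. Let $\Omega_0$ be the event that
$$
|\tau|>t_0+N,\qquad v(\tau)\le N^A,\qquad
\sum_{t=0}^{|\tau|}w(\pi_t)\le N^{2A+1}.
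$$
Under $\bar Q$, the first condition fails with probability $o(1)$, by (d). The
second fails with probability at most $\eps/2$, by (c). The third fails with
probability at most $1/N$, by \eqref{eq:count}, (b), and (d). Thus
$\bar Q(\Omega_0)\ge1-\eps$.

Choose the intervals \eqref{eq:blocks} independently of $\tau$, with $s$
uniform on $[t_0,t_0+N)$. Write $\mathbf P$ for the joint law of $s$, $\ell$,
and $\tau\sim\bar Q$. Let $\Omega_1$ be the event that $\Omega_0$ occurs and
$s_{2m}\le t_0+N$. For fixed $m$, we have
$\mathbf P(\Omega_1)\ge1-\eps-o(1)$.

\smallskip\noindent\emph{Step 2: the event $\sG$ is likely.}
Write $v(I)=\sum_{t\in I}(v(\pi_{t+1})-v(\pi_t))$. Fix $\tau\in\Omega_0$, and
replace by $1$ the summands of $v(I)$ and $w(I)$ with $t\notin[t_0,t_0+N)$.
This makes no difference on $\Omega_1$ to the intervals that we use. Lemma
\ref{lem:avg} applies to $\log v(I)$ and $\log w(I)$ with
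$\Phi=(2A+2)\log N$. For fixed $r$ and large $N$, its bound is at most $C_0r$,
where $C_0=4A+4$.

By Markov's inequality with $r=10$, there is a constant $K_0$ such that
\begin{equation}\label{eq:v1}
v(I_1)+\dots+v(I_{2M})\le K_0v(I_0)
\end{equation}
except with probability at most $10^{-3}$.

Next let $m=2^r$, and let $\sD_j$ be the event that
$v(I_{j+1})+\dots+v(I_{j+m-1})\le K_0v(I_j)$. Put
$S_j=v(I_j)+\dots+v(I_{m-1})$. If $j\le m-2$ and $\sD_j$ occurs, then
$S_j\ge(1+1/K_0)S_{j+1}$. Hence
$$
\log(1+1/K_0)\sum_{j=0}^{m-2}\one_{\sD_j}\le\log S_0-\log v(I_{m-1}),
$$
and the right side has mean at most $C_0r$. The probabilities of the events
$\sD_0,\dots,\sD_{m-2}$ differ by at most $m/\sqrt N$. Since $r/2^r\to0$, we
may fix $m>2M$ so that
\begin{equation}\label{eq:v2}
v(I_1)+\dots+v(I_{m-1})>K_0v(I_0)
\end{equation}
except with probability at most $10^{-3}$.

By Markov's inequality again, there is a constant $K\ge1$ such that
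\begin{equation}\label{eq:w1}
w(I_0)+\dots+w(I_{m-1})\le\sqrt K\,w(I_j)\qquad\text{for all }0\le j<m,
\end{equation}
except with probability at most $10^{-3}$.

Define $\sG$ by \eqref{eq:good}, with this $K$ and with
$$
\theta=w(I_0)/\sqrt K,\qquad\Delta=v(\pi_{s_1})+K_0v(I_0).
$$
These two numbers are determined by $s$, $\ell$, and $\pi_{s_1}$. On
$\Omega_1$, the inequalities \eqref{eq:v1}--\eqref{eq:w1} imply $\sG$.
Therefore,
\begin{equation}\label{eq:Glikely}
\mathbf P(\sG^c)\le3\cdot10^{-3}+\eps+o(1)\le\tfrac1{256}.
\end{equation}

\smallskip\noindent\emph{Step 3: a sequence of types.}
Let $\beta\ge\max\{4K,b_0\}$ be a power of $2$. Starting from the type
$(\lam,\beta^{-3},\beta)$, two uses of the rule in Lemma \ref{lem:comp} lead to
$(\lam,8\beta^{-12},\beta^4)$. Then $3\log_2\beta$ uses of the rule in Lemma
\ref{lem:spread} lead to $(\lam,8\beta^{-9},\beta)$. By the Cauchy--Schwarz
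inequality, $U^{\lam/2}\one\le(U^\lam\one\cdot U\one)^{1/2}$, so a lift of
type $(\lam,a,b)$ has also type $(\lam/2,\sqrt{ab},b)$. Since $\beta\ge4$, the
last type in the above list may therefore be replaced by
$(\lam/2,\beta^{-3},\beta)$.

Repeat this cycle, which has $R=2+3\log_2\beta$ steps, starting with
$\lam_0=4\log\beta$. We obtain types $\kappa_0,\kappa_1,\dots$ with
$$
\kappa_{Rj}=(2^{-j}\lam_0,\beta^{-3},\beta),\qquad j\ge0,
$$
such that each $\kappa_{i+1}$ is obtained from $\kappa_i$ by one of the two
lemmas. All of them have $\beta^{-12}\le a\le1$ and $4K\le b\le\beta^4$, so
that $\delta=\beta^{-57}$ is admissible in \eqref{eq:ready} for every one. The
lifts in (a) have type $\kappa_0$.

\smallskip\noindent\emph{Step 4: late types occur.}
Let $i_*=R\lceil2\chi\log_2N\rceil$. For an interval $I$, let $\lev(I)$ be the
largest $i\le i_*$ such that the spine contains a $(\kappa_i,I)$-ready vertex,
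or $0$ if there is no such $i$. Since deadlines may be postponed, $\lev$ is
non-decreasing under inclusion. Let $\sL$ be the event that $\Omega_1$ occurs
and
$$
\lev(I_j)=\lev(I_0\cup\dots\cup I_{2m-1})\qquad\text{for }0\le j\le m.
$$
Apply Lemma \ref{lem:avg} with $\Phi=i_*$. Since $\lev$ is integer-valued,
$$
\mathbf P(\sL^c)\le\eps+4(m+1)R\chi\log_2(2m)+o(1)\le\delta/4,
$$
on choosing $\eps$ and $\chi$ small enough.

By this bound, \eqref{eq:Glikely}, and Markov's inequality, the following
three statements hold together with probability at least $\frac14$:
$$
\sL\text{ occurs},\qquad
\mathbf P(\sL^c\mid s,\ell,\pi_{s_1})\le\delta,\qquad
\mathbf P(\sG^c\mid s,\ell,\pi_{s_1})\le\tfrac1{64}.
$$
Suppose that they do. Let $\xi=\pi_{s_1}$ and $i=\lev(I_0)$, and note that $i$
is determined by $s$, $\ell$, and $\xi$. Since $s_1\ge t_0$, the conditional
law of $\tau$ given these data is $Q_\xi$. On $\sL$, the spine contains a
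$(\kappa_i,I_j)$-ready vertex for each $j\le m$; when $i=0$ this holds by (a),
since $\ell\ge2$. So \eqref{eq:ready} is satisfied for the type $\kappa_i$,
and $Q_\xi(\sG^c)\le\frac1{64}$. By Lemma \ref{lem:comp} or Lemma
\ref{lem:spread}, $\xi$ has a lift of type $\kappa_{i+1}$ with deadline
$s_{m+1}$. If $i<i_*$, this gives $\lev(I_0\cup\dots\cup I_{2m-1})>i$, contrary
to $\sL$. Hence $i=i_*$.

We conclude that, with $Q$-probability at least $\eta/4$, the spine contains a
vertex having a lift of type $\kappa_{i_*}$.

\smallskip\noindent\emph{Step 5: conclusion.}
Let $U$ be a lift at $\xi$ of type $\kappa_{i_*}=(\lam,\beta^{-3},\beta)$, and
note that $1/\lam\ge N^{2\chi}/\lam_0\ge N^\chi$. By (L1) and (L2),
$$
\nu(\s',\s)=\mu(\s')U(\s',\s)/\bar\mu(\xi)
$$
defines a probability measure on pairs of leaves of $\sP_\xi$. By (L3), the
$\nu$-mean of $e^{-\lam(h(\s')-h(\s))}$ is
$E_\xi[U^\lam\one(\tau)]\le\beta^{-3}\le\frac1{64}$. Since $h(\s)\ge0$, it
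follows that $\nu(h(\s')\ge N^\chi)\ge\frac12$. Thus,
$$
\tfrac12\le E_\xi\bigl[U\one(\tau);\,h(\tau)\ge N^\chi\bigr]
\le\beta\,Q_\xi(h(\tau)\ge N^\chi)^{1/2}.
$$
On conditioning on the first such vertex $\xi$ of the spine, we obtain
$Q(h(\tau)\ge N^\chi)\ge\eta/(16\beta^2)$.
\end{proof}

\section{Gates, walls, and the proof of Proposition \ref{prop:fluct}}
\label{sec:gates}

Fix $p$, $L$, $k$, and $\psi$ as in Proposition \ref{prop:fluct}. We work in
$B_{4L}\times\Z$, and write $\P=\P_p$. For a configuration $\om$, let $C(\om)$
be the set of sites that can be reached from $0$, that is, the set of sites
below $H=H_\om$. The target is $z_*=(x_*,k)$, and we let
$$
\sE=\{0\fr z_*\}=\{H(x_*)>k\}.
$$
The sites below $f_0(x):=1-\|x\|_1$ can be reached by downward steps, so their
states do not affect $H$, and we declare them all open. We disregard the null
set of configurations with only finitely many entirely open levels of positive
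height. By \eqref{eq:cross},
\begin{equation}\label{eq:stop}
\text{if $\om_1$ agrees with $\om$ on and below $H_\om$, then
$H_{\om_1}=H_\om$.}
\end{equation}

Let $\om^y$ denote $\om$ with the site $y$ made open. We call $y$
\emph{pivotal for} $z\in C(\om)$ if $z\notin C(\om^y)$, which is to say that
every admissible path from $0$ to $z$ climbs into $y$. This relation is
transitive. Suppose $y$ and $y'$ are pivotal for $z$, and $y$ comes first on
some self-avoiding admissible path from $0$ to $z$. Then $y$ is pivotal for
$y'$, since a path to $y'$ that did not climb into $y$ could be continued to
$z$. So the pivotal sites for $z$ are met in a fixed order, and those pivotal
for any one of them, $y'$, are exactly those that come no later than $y'$.
This is the decomposition used in Menshikov's proof of exponential decay; see
\cite[Sect.~5.2]{G99} and \cite{GH}.

\subsection*{Inserting a layer}
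Let $f\ge f_0$ be Lipschitz. Given a configuration $\om'$, define $\om=T_f\om'$
by deleting the layer $f+1$ and lowering everything above it:
$$
\om(z)=\begin{cases}\om'(z)&\text{if $z$ is on or below $f$},\\
\om'(z+e_d)&\text{if $z$ is above $f$}.\end{cases}
$$
Consider an $\om$-admissible path that stays below $f$ until it climbs into a
site $y$ on $f$, and is never below $f$ thereafter. Its \emph{raised path}
follows it as far as $y$, climbs into $y+e_d$, and then follows the translate
by $e_d$ of the remainder. After $y$, the original path climbs only into sites
above $f$. Therefore,
\begin{equation}\label{eq:raise}
\text{if $y+e_d$ is closed in $\om'$, the raised path is $\om'$-admissible.}
\end{equation}

Our first use of \eqref{eq:raise} is to show that pivotal sites are numerous.
The argument is modelled on Durrett's proof that the edge speed of oriented
percolation is strictly increasing \cite{Dur}.

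\begin{lemma}\label{lem:piv}
Let $L\ge8$ and $\psi'=q\psi/(2p)$. With probability at least $\psi'$, the
event $\sE$ occurs and at least $\psi'\lfloor L/4\rfloor$ sites are pivotal
for $z_*$.
\end{lemma}

\begin{proof}
Starting from $f_0$, define Lipschitz functions $f_t$ recursively. Let $Y_t$
be the set of closed sites on $f_t$, and let $f_{t+1}$ be the lowest Lipschitz
function that is at least $f_t$ and has $Y_t$ below it. Then
$f_{t+1}\le f_t+1$. By induction, every site below $f_t$ can be reached from
$0$ by an admissible path staying below $f_t$. The sets $Z_t=Y_t+e_d$ are
disjoint.

A closed site of $Z_t$ can be reached without visiting any other site above
$f_t$. So no site of $Z_t$ is pivotal for another, and hence at most one site
of $Z_t$ is pivotal for $z_*$. Let $\sE^t$ be the event that $\sE$ occurs and
there is one. We claim that
\begin{equation}\label{eq:onepiv}
\P(\sE^t)\ge2\psi',\qquad0\le t<\lfloor L/4\rfloor.
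\end{equation}
The proportion of these events that occur then has mean at least $2\psi'$, so
it is at least $\psi'$ with probability at least $\psi'$, as required.

Fix such a $t$, and note that $f_t(x_*)\le1-L+t\le k-1$. Let $\P'$ denote
probability conditional on $f_t$ and on the states on and below $f_t$. The
sites above $f_t$ have not been examined, and keep their original law. If
$\om'$ has law $\P'(\,\cdot\mid Z_t\text{ closed})$, then $\om=T_{f_t}\om'$
has law $\P'$. Suppose that $H_\om(x_*)\ge k$, so that $z_*-e_d\in C(\om)$.
Take an admissible path to this site, and consider the last time that it
leaves the set below $f_t$. By \eqref{eq:cross} it climbs into $Y_t$ at that
time, and we may replace the earlier part by a path staying below $f_t$. By
\eqref{eq:raise}, $z_*\in C(\om')$. Therefore,
$$
\P'(\sE\mid Z_t\text{ closed})\ge\P'(H(x_*)\ge k)=\P'(\sE)+\P'(H(x_*)=k).
$$

Thus, with $\P'$-probability at least $\P'(H(x_*)=k)$, the event $\sE$ fails
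but would occur if all sites of $Z_t$ were made closed. In that case it is
enough to close a single site of $Z_t$, namely the last newly closed site into
which a path to $z_*$ climbs; this is because $Y_t$ is reached already. Closing
a given open site multiplies probabilities by $q/p$. Hence
$$
\P'(\sE^t)=\sum_{y\in Z_t}\P'(\sE,\ y\text{ is pivotal for }z_*)
\ge\frac qp\,\P'(H(x_*)=k),
$$
and \eqref{eq:onepiv} follows on taking expectations.
\end{proof}

\subsection*{The tree}
Call $z\in C(\om)$ a \emph{gate} if it is pivotal for itself. Equivalently,
$z$ is closed and lies on the function $W_z:=H_{\om^z}$, which we call its
\emph{wall}. All other sites on the wall are open. Any site $y$ that is
pivotal for some site is a gate, since $y\in C(\om^y)$ would imply
$C(\om^y)=C(\om)$.

The vertices of the tree $\sP$ are of three kinds.
\begin{itemize}
\item The root.
\item \emph{Gate records}. If $z$ is a gate of $\om$ and $z_*$ is not below
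$W_z$, the record of $z$ consists of $z$, $W_z$, and the states of $\om$ on
and below $W_z$.
\item \emph{Final records}. If $\om\in\sE$, its final record consists of
$H_\om$ and the states of $\om$ on and below $H_\om$.
\end{itemize}
The \emph{endpoint} of a gate record is its gate, and that of a final record
is $z_*$. Let $[\s]$ be the cylinder event that the states are as specified by
the record $\s$. By \eqref{eq:stop}, this is precisely the set of
configurations having $\s$ as a record. Thus distinct records with the same
gate have disjoint cylinders, as do distinct final records.

Let $\s$ be the record of a gate $z$, and let $y\ne z$ be pivotal for $z$.
Admissible paths from $0$ in $\om^y$ do not visit $z$, so
$C(\om^y)=C((\om^z)^y)\subseteq C(\om^z)$. The inclusion is strict, since
$y\in C(\om^z)$. Also, a self-avoiding admissible path from $0$ to $z$ stays
below $W_z$ until its last step. It follows that $\s$ determines the sites
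pivotal for $z$, and that each of these has a gate record, also determined by
$\s$. In the same way, a final record determines the sites pivotal for $z_*$
and their records.

We may therefore make $\sP$ into a tree as follows. The proper ancestors of the
record of a gate $z$ are the root and the records of the sites $y\ne z$ pivotal
for $z$, in their order. The proper ancestors of a final record are the root
and the records of all sites pivotal for $z_*$, in their order.

For a record $\s$, let $\mu(\s)=\P([\s])$, and let $v(\s)$ be the number of
sites on or above $f_0$ whose states it specifies. Let $h(\s)+k$ be the height
of the gate for a gate record, and $H(x_*)$ for a final record. At the root,
put $\mu=1$ and $h=v=0$. By the strict inclusion above, and its analogue for
final records, $v$ increases strictly from parent to child. If $\s$ is a gate
record, then its gate is pivotal for $z_*$ on $[\s]\cap\sE$. So the final
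records descending from $\s$ have total mass $\P([\s]\cap\sE)$. This is at
most $\mu(\s)$, and it is positive because a tall column of sites above the
gate may be closed. Thus $\sP$ is a weighted tree, its leaves are the final
records, and $Q$ is the law of the final record under $\P(\,\cdot\mid\sE)$.

\begin{lemma}\label{lem:unit}
Every gate record $\xi$ has a lift $U$ with deadline $|\xi|+2$ such that
$U^\lam\one\le q^{-1}e^{-\lam}$ for all $\lam\ge0$.
\end{lemma}

\begin{proof}
Let $\xi$ have gate $y$ and wall $W$. In a configuration of $[\xi]$, the gate
records that are proper descendants of $\xi$ are those whose gates lie above
$W$. Let $\Omega'$ be the set of $\om'\in[\xi]$ in which $y+e_d$ is closed.
For $\om'\in\Omega'$ write $\om=T_W\om'$, which belongs to $[\xi]$.

By \eqref{eq:cross}, a self-avoiding $\om$-admissible path from $0$ to a site
not below $W$ leaves the set below $W$ exactly once, by climbing into $y$. So
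\eqref{eq:raise} applies to every such path, and therefore
\begin{equation}\label{eq:dom}
H_\om\le\max\{W,\,H_{\om'}-1\}\le H_{\om'}.
\end{equation}
In particular, the states of $\om$ on and below $H_\om$ are copied from states
of $\om'$ on and below $H_{\om'}$. By \eqref{eq:stop}, the latter states
determine the former, together with $H_\om$. If $z'=z+e_d$ with $z$ above $W$,
the same statements hold for the pair $(\om')^{z'}$ and $\om^z$, since
$\om^z=T_W((\om')^{z'})$.

We define a partial map $\Psi$ on the proper descendants $\s'$ of $\xi$. Each
of these specifies the state of $y+e_d$, and we consider only those in which
it is closed. Take any $\om'\in[\s']$.
\begin{itemize}
\item If $\s'$ is a final record and $\om\in\sE$, let $\Psi(\s')$ be the final
record of $\om$.
\item If $\s'$ is a gate record with gate $z+e_d$, where $z$ is above $W$ and
is a gate of $\om$, let $\Psi(\s')$ be the record of $z$ in $\om$. (By
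\eqref{eq:dom}, $z_*$ is not below the wall of $z$.)
\end{itemize}
In all other cases $\Psi(\s')$ is undefined. By the previous paragraph, none of
this depends on the choice of $\om'$. Set
$$
U(\s',\s)=q^{-1}\one\{\Psi(\s')=\s\}.
$$

Suppose $\s=\Psi(\s')$. Then $v(\s')\ge v(\s)$ by \eqref{eq:dom}. The gain
$h(\s')-h(\s)$ equals $1$ for gate records. For final records it is at least
$1$, by \eqref{eq:dom} and because $H_\om(x_*)>k\ge W(x_*)$. This proves (L1)
and the bound on $U^\lam\one$.

For a proper descendant $\s$ of $\xi$, the event
$\{\om'\in\Omega':T_W\om'\in[\s]\}$ has probability $q\mu(\s)$. It contains
the disjoint cylinders $[\s']$ with $\Psi(\s')=\s$. If $\s$ is a final record,
it equals their union, since $\om\in\sE$ implies $\om'\in\sE$. This proves
(L2).

The inserted layer may create new connections. For (L3), we check that it
creates no new pivotal sites above $W$, except possibly $y+e_d$. Suppose
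$\Psi(\s')=\s$, and let $\s''$ be a proper ancestor of $\s'$ with
$|\s''|\ge|\xi|+2$. Its gate $z''$ lies above $W$. Also $z''\ne y+e_d$, since
the record of the latter site would be a child of $\xi$. Fix $\om'\in[\s']$,
and take any self-avoiding $\om$-admissible path from $0$ to the endpoint of
$\s$. Raise it, and append a vertical downward step if $\s$ is a final record.
The result is an $\om'$-admissible path to the endpoint of $\s'$, so it climbs
into $z''$. It can do so only in its translated part. Hence $z''-e_d$ lies
above $W$, and the original path climbs into it. As the path was arbitrary,
$z''-e_d$ is pivotal in $\om$ for the endpoint of $\s$. Therefore
$\Psi(\s'')$ is defined, and is an ancestor of $\s$. For non-increasing
$g\ge0$, we deduce that
$$
U^\lam g(\s')\le q^{-1}e^{-\lam}g(\s)
\le q^{-1}e^{-\lam}g(\Psi(\s''))=U^\lam g(\s'').
$$
Since $U^\lam g$ vanishes wherever $\Psi$ is undefined, (L3) holds.
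\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fluct}]
We apply Theorem \ref{thm:tree} with $N=\lfloor L^{1/5}\rfloor$, $A=5d+5$, and
$b_0=1/q$, taking $L$ large. Hypothesis (a) is Lemma \ref{lem:unit}.

The depth of a final record exceeds the number of sites pivotal for $z_*$.
Since $\psi\ge L^{-1/2}$, we have $\psi'\lfloor L/4\rfloor\ge N^2$. By Lemma
\ref{lem:piv},
\begin{equation}\label{eq:eta}
\eta\,\P(\sE)\ge\psi'=\frac{q\psi}{2p}\ge\frac q{2p}L^{-1/2}.
\end{equation}
This gives (d), and the same lower bound holds for $\mu(\sT)=\P(\sE)$.

A site $z=(x,j)$ is a gate if and only if it is closed and $H_{\om^z}(x)=j$,
whereas $H_\om(x)=j$ if and only if $z$ is open and $H_{\om^z}(x)=j$. Hence
$$
\sum_j\P\bigl((x,j)\text{ is a gate}\bigr)=\frac qp\sum_j\P(H(x)=j)=\frac qp.
$$
Therefore $\mu(\sP)\le2+|B_{4L}|\,q/p$, and (b) follows.

Every final record has $h\ge1$. If $h\le N$, then $H(x_*)\le L$. Since $H$ is
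Lipschitz, $v$ is then at most a constant multiple of $L^d$. This gives (c).

Let $\chi'$ and $c'$ be the constants of Theorem \ref{thm:tree}. By that
theorem and \eqref{eq:eta},
$$
\P\bigl(H(x_*)\ge k+N^{\chi'}\bigr)\ge c'\eta\,\P(\sE)\ge\frac{c'q}{2p}\,\psi.
$$
The proposition follows with $\chi=\chi'/6$.
\end{proof}

\end{document}
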